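\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\rn{\mathbb{R}^N}
\def\irn{\int_{\mathbb{R}^N}}
\def\Hr{H^1_\mathrm{rad}(\rn)}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}

\title{Normalized solutions to a non-variational Schr\"odinger system\\ by Schauder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short and self-contained proof, at full strength, of the theorem of Clapp and Szulkin on positive solutions with prescribed $L^2$-norms to cooperative non-variational Schr\"odinger systems. It rests on one pointwise estimate and one application of Schauder's fixed point theorem, and uses no degree theory. We recover their companion theorem on competitive systems only for small masses or weak couplings, and we point out a gap in the a priori bound on which both original proofs depend.
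\end{abstract}

\section{The problem} \label{intro}

Given $r_1,\ldots,r_\ell>0$, the problem is to find $\bar\kappa=(\kappa_1,\ldots,\kappa_\ell)$ and $\bar u=(u_1,\ldots,u_\ell)$ such that
\begin{equation} \label{eq:system}
\begin{cases}
-\Delta u_i + \kappa_i u_i = \mu_i u_i^p + \sum\limits_{j\neq i}\lambda_{ij}u_i^{\alpha_{ij}}u_j^{\beta_{ij}}, \\
\kappa_i\in\R, \quad u_i\in \Hr,\quad u_i > 0,\quad i=1,\ldots,\ell,
\end{cases}
\end{equation}
and
\begin{equation} \label{eq:constraint}
\irn u_i^2=r_i^2,\qquad i=1,\ldots,\ell.
\end{equation}
Our standing hypothesis is
\begin{itemize}
\item[$(H)$] \ $2\le N\leq 4$, \ $p>1+\frac4N$, \ $(N-2)p<N+2$, \ $\mu_i>0$, \ $\alpha_{ij}\ge 1$, \ $\beta_{ij}>0$.
\end{itemize}
When the right-hand side of \eqref{eq:system} is a gradient, solutions can be sought as constrained critical points, see e.g.\ \cite{bjs,bs,j}. The general case was taken up by Clapp and Szulkin \cite{cs}, who state one existence theorem for cooperative couplings and one for competitive couplings. Our main purpose is to give a simple proof of the first.

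\begin{theorem} \label{mainthm}
Let $(H)$ hold. For all $j\ne i$, let $\lambda_{ij}\ge0$, $\alpha_{ij}>1+\frac4N$ and $\alpha_{ij}+\beta_{ij}\le p$, the last inequality being strict if $(N-2)p>N$. Then \eqref{eq:system}-\eqref{eq:constraint} has a solution for every choice of $r_1,\ldots,r_\ell>0$. For this solution $\kappa_i>0$, and $u_i$ is radially nonincreasing and decays exponentially.
\end{theorem}

Under $(H)$, the inequality $(N-2)p\le N$ means that either $N=2$, or $N=3$ and $p\le3$. So Theorem \ref{mainthm} contains all of \cite[Theorem 1.1]{cs}, including the borderline case $\alpha_{ij}+\beta_{ij}=p$.

The companion result \cite[Theorem 1.2]{cs} asserts existence for all $r_i$ if $N\in\{2,3\}$, $\lambda_{ij}<0$ and $1+\frac4{N-1}<\alpha_{ij}+\beta_{ij}<p$. \emph{We do not prove that statement in full.} Both theorems in \cite{cs} depend on an $L^\infty$-bound whose proof leaves out a case, as explained in Remark \ref{rem:gap}. We can supply the missing estimate only for cooperative couplings. For the others we prove the following, which allows more exponents, dimensions and signs but requires a smallness condition.

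\begin{theorem} \label{mainthm2}
Let $(H)$ hold, and let $\lambda_{ij}\in\R$ and $\alpha_{ij}+\beta_{ij}<p$ for all $j\ne i$. There is $\eta>0$, independent of the $\lambda_{ij}$ and the $r_i$, such that \eqref{eq:system}-\eqref{eq:constraint} has a solution whenever
\[
|\lambda_{ij}|\,r_i^{\sigma_{ij}}\le\eta\quad\text{for all }j\ne i,\qquad\text{where}\quad \sigma_{ij}:=\frac{4(p-\alpha_{ij}-\beta_{ij})}{N(p-1)-4}>0.
\]
\end{theorem}

The method of \cite{cs} is to deform \eqref{eq:system} to the uncoupled system and to follow the Brouwer degree of Galerkin approximations on a product of $L^2$-spheres. That degree is computed from the uniqueness, nondegeneracy and Morse index of the scalar ground state. None of this is needed for Theorem \ref{mainthm}. We write the equations as
\begin{equation} \label{eq:V}
-\Delta u_i+\kappa_iu_i=V_i(\bar u)u_i,\qquad V_i(\bar u):=\mu_iu_i^{p-1}+\sum_{j\ne i}\lambda_{ij}u_i^{\alpha_{ij}-1}u_j^{\beta_{ij}}.
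\end{equation}
In a ball, they say that $u_i$ is a first eigenfunction of $-\Delta-V_i(\bar u)$. We therefore freeze the potential and take its first eigenfunction, raising the height if the mass is too large and lowering it if the mass is too small, within a fixed range $[\eps,M]$. This map has a fixed point by Schauder's theorem. The masses of the fixed point are the prescribed ones, because height $M$ forces too little mass and height $\eps$ forces too much. Then we let the radius tend to infinity.

The individual devices are known. The first eigenfunction map is the self-consistent field map of Hartree theory, to which the Schauder-Tychonoff theorem was applied in \cite{w}. The adjustment of the heights imitates the usual derivation of the Poincar\'e-Miranda theorem from Brouwer's; see \cite{f,imr} for related abstract results. Normalized solutions were found by comparing masses at the two ends of a branch in \cite{bzz,jzz}, and by the Leray-Schauder degree in \cite{ggyy}. Our pointwise estimate comes from the familiar fact that monotone solutions are stable, see e.g.\ \cite[Section 2]{dss}. As in \cite{cs}, we use the blow-up method of Gidas and Spruck \cite{gs}, and we exclude $\kappa_i=0$ by an observation of Ikoma \cite[Lemma A.2]{i}.

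Section \ref{apb} contains the estimates, and Theorem \ref{mainthm} is proved in Section \ref{pfmain}. Section \ref{pfmain2}, which is independent of these two, is devoted to Theorem \ref{mainthm2}.

\medskip

\noindent\textbf{Notation.} \ We write $|\cdot|_q$ for the norm of $L^q$, $B_R$ for the open ball of radius $R$ about $0$, and $\nu>1$ for the first Dirichlet eigenvalue of $-\Delta$ in $B_1$. Radial functions are also regarded as functions of $t=|x|$, and $\Hr$ consists of the radial functions in $H^1(\rn)$. We put $m:=\frac2{p-1}$, so that $(H)$ gives
\[
N-2<2m<N.
\]

\section{A priori bounds} \label{apb}

In this section and the next the hypotheses of Theorem \ref{mainthm} are in force, and $\alpha>1+\frac4N$ denotes the least of the numbers $p$ and $\alpha_{ij}$.

For radial $v\in\cC^1$ and bounded radial $f$, the equation $-\Delta v=f$ means
\begin{equation} \label{eq:radial}
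-t^{N-1}v'(t)=\int_0^tf(\tau)\tau^{N-1}\,d\tau.
\end{equation}
It implies $|v'(t)|\le t|f|_\infty$ and $|v''|\le2|f|_\infty$. Hence a uniformly bounded sequence of radial functions with uniformly bounded Laplacians has a subsequence which converges in $\cC^1_{loc}$.

The first lemma collects three known Liouville theorems \cite{gs,i,qs}. For radial functions they have a common short proof.

\begin{lemma} \label{lem:liouville}
Let $v,g\ge0$ be bounded radial functions with $v\in\cC^1$, $v(0)>0$ and $-\Delta v=\mu v^p+g$ in $\rn$, where $\mu>0$. Then
\[
(i)\ \ v\notin L^2(\rn),\qquad (ii)\ \ (N-2)p>N,\qquad (iii)\ \ g\ne0\text{ in }L^\infty(\rn).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:radial}, $h(t):=-t^{N-1}v'(t)$ is positive and nondecreasing for $t>0$. So $v$ decreases and $v(t)\ge h(t)\int_t^\infty\tau^{1-N}d\tau$. This forces $N\ge3$ and, together with \eqref{eq:radial}, gives
\[
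\tfrac\mu N\,t^Nv(t)^p\le h(t)\le(N-2)\,t^{N-2}v(t).
\]
Consequently, there are $c,C>0$ such that
\[
ct^{2-N}\le v(t)\le Ct^{-m}\quad\text{and}\quad|v'(t)|\le Ct^{-m-1}\qquad\text{for }t\ge1.
\]
The lower bound yields $(i)$ since $N\le4$. If $(N-2)p\le N$, then $m\ge N-2$, so $h$ is bounded. But $h(t)\ge\mu c^p\int_1^t\tau^{N-1-(N-2)p}\,d\tau\to\infty$. This proves $(ii)$. Finally, if $g=0$, the Pohozaev function
\[
P(t):=t^N\Big(\tfrac12v'^2+\tfrac\mu{p+1}v^{p+1}\Big)+\tfrac{N-2}2\,t^{N-1}vv'
\]
satisfies $P(0)=0$ and $P'=\mu\big(\frac N{p+1}-\frac{N-2}2\big)t^{N-1}v^{p+1}>0$. This is impossible because $P(t)=O(t^{N-2-2m})\to0$ as $t\to\infty$.
\end{proof}

We call $(\bar\kappa,\bar u)$ a \emph{decreasing solution in $B_R$} if the $u_i\in\cC^1(\overline{B_R})$ are radial, solve \eqref{eq:V} in $B_R$, and satisfy $u_i'<0$ in $(0,R)$ and $u_i(R)=0$. No constraint on the masses is imposed. The $u_i$ are then positive, hence smooth, in $B_R$. Moreover, $-\kappa_i$ is the first Dirichlet eigenvalue of $-\Delta-V_i(\bar u)$, and $V_i(\bar u)$ is nonnegative and nonincreasing in $t$. Therefore
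\begin{equation} \label{eq:kappa}
-\nu R^{-2}\le\kappa_i<V_i(\bar u(0)).
\end{equation}
The next lemma is the key estimate.

\begin{lemma} \label{lem:decay}
There are $b,C>0$ such that, for every $R$, every decreasing solution in $B_R$ and every $i$ with $\kappa_i>0$,
\[
u_i(t)\le Ct^{-m}e^{-b\sqrt{\kappa_i}\,t}\quad\text{for }0<t<R,\qquad\text{and}\qquad|u_i|_2^2\le C\kappa_i^{m-N/2}.
\]
\end{lemma}

\begin{proof}
Fix $t\in(0,R)$ and let $D\subset B_t$ be the open ball with center $(\frac t2,0,\ldots,0)$ and radius $\frac t2$. The functions $w_j:=-\partial u_j/\partial x_1$ are positive in $D$. The nonlinearity $f_i(\bar u):=V_i(\bar u)u_i$ satisfies $\partial_jf_i\ge0$ for all $j$ and $\partial_if_i\ge\alpha V_i$. So differentiation of \eqref{eq:V} gives
\[
-\Delta w_i+\kappa_iw_i=\sum_j\partial_jf_i(\bar u)\,w_j\ge\alpha V_i(\bar u(t))\,w_i\qquad\text{in }D.
\]
Multiply by a first Dirichlet eigenfunction $\psi>0$ of $-\Delta$ in $D$ and integrate. Since
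\[
\int_D(-\Delta w_i)\psi=\int_Dw_i(-\Delta\psi)+\int_{\partial D}w_i\frac{\partial\psi}{\partial n}\le\frac{4\nu}{t^2}\int_Dw_i\psi,
\]
we obtain
\begin{equation} \label{eq:key}
\alpha V_i(\bar u(t))\le\kappa_i+4\nu t^{-2},\qquad0<t<R.
\end{equation}

As $\alpha>1$, we can fix $A,b>0$ with $1+4\nu A^{-2}=\alpha(1-4b^2)$. Put $\rho:=A/\sqrt{\kappa_i}$ and $d:=2b\sqrt{\kappa_i}$. For $t\le\rho$, \eqref{eq:key} gives $\mu_iu_i(t)^{p-1}\le(A^2+4\nu)t^{-2}$. This is the required pointwise bound there, because $\sqrt{\kappa_i}\,t\le A$. For $\rho\le t<R$, \eqref{eq:key} and $u_i'<0$ give
\[
u_i''\ge\Delta u_i=(\kappa_i-V_i(\bar u))u_i\ge d^2u_i.
\]
Thus $e^{-dt}(u_i'+du_i)$ is nondecreasing on $[\rho,R]$. It is nonpositive at $R$, so $u_i'+du_i\le0$ on $[\rho,R]$, and
\[
u_i(t)\le u_i(\rho)e^{-d(t-\rho)}\le C_1\kappa_i^{m/2}e^{-2b\sqrt{\kappa_i}\,t}\le C_2t^{-m}e^{-b\sqrt{\kappa_i}\,t}.
\]
The bound for $|u_i|_2^2$ follows by integration, since $2m<N$.
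\end{proof}

We can now compare the mass of a component with $r_i^2$ at the two extreme heights.

\begin{lemma} \label{lem:high}
There is $M\ge1$ with the following property. If $R\ge1$ and a decreasing solution in $B_R$ satisfies $u_i(0)=\max_ju_j(0)=M$, then $|u_i|_2<r_i$.
\end{lemma}

\begin{proof}
Otherwise there are an index $i$ and decreasing solutions $(\bar\kappa_n,\bar u_n)$ in balls of radii $R_n\ge1$ such that $M_n:=u_{n,i}(0)=\max_ju_{n,j}(0)\to\infty$ and $|u_{n,i}|_2\ge r_i$. The sequence $(\kappa_{n,i})$ is bounded below by \eqref{eq:kappa}. It is bounded above by Lemma \ref{lem:decay}, because $m<N/2$. The functions $v_n(x):=M_n^{-1}u_{n,i}(M_n^{-1/m}x)$ are defined in balls which exhaust $\rn$, and they satisfy $0\le v_n\le v_n(0)=1$ and
\[
-\Delta v_n=\mu_iv_n^p+g_n-\kappa_{n,i}M_n^{1-p}v_n,\qquad\text{where}\quad0\le g_n\le\sum_{j\ne i}\lambda_{ij}M_n^{\alpha_{ij}+\beta_{ij}-p}.
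\]
Along a subsequence, $v_n\to v$ in $\cC^1_{loc}(\rn)$, and $g_n$ (extended by $0$) converges weakly$^*$ in $L^\infty(\rn)$ to some $g\ge0$. Then $v\ge0$, $v(0)=1$ and, by \eqref{eq:radial}, $-\Delta v=\mu_iv^p+g$. Lemma \ref{lem:liouville}$(ii)$ gives $(N-2)p>N$. In that case $\alpha_{ij}+\beta_{ij}<p$ for all $j\ne i$ by hypothesis. Hence $g=0$, contrary to Lemma \ref{lem:liouville}$(iii)$.
\end{proof}

We fix this $M$ and set $\Lambda:=\nu+\max_iV_i(M,\ldots,M)$.

\begin{lemma} \label{lem:low}
There are $\eps\in(0,1)$ and $R_0\ge1$ with the following property. If $R\ge R_0$ and a decreasing solution in $B_R$ satisfies $u_i(0)=\eps$ and $\max_ju_j(0)\le M$, then $|u_i|_2>r_i$.
\end{lemma}

\begin{proof}
For $\eps\in(0,1)$ put $R_0:=\eps^{-(\alpha-1)/2}$. For a solution as in the statement we have $V_i(\bar u)\le(\Lambda-\nu)\eps^{\alpha-1}$, so \eqref{eq:kappa} gives $-\Delta u_i\le\Lambda R_0^{-2}\eps$. By \eqref{eq:radial},
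\[
u_i(t)\ge\eps\Big(1-\frac{\Lambda t^2}{2NR_0^2}\Big)\ge\frac\eps2\qquad\text{for }t\le\frac{R_0}{\sqrt\Lambda}.
\]
Hence $|u_i|_2^2\ge c\,\eps^2R_0^N=c\,\eps^{2-N(\alpha-1)/2}$, where $c>0$ depends only on $N$ and $\Lambda$. The exponent is negative because $\alpha>1+\frac4N$, so any sufficiently small $\eps$ will do.
\end{proof}

\section{Proof of Theorem \ref{mainthm}} \label{pfmain}

Let $M,\Lambda,\eps$ and $R_0$ be as above.

\begin{proposition} \label{prop:ball}
For each $R\ge R_0$ there is a decreasing solution in $B_R$ with $|u_i|_2=r_i$ and $\eps\le u_i(0)\le M$ for all $i$.
\end{proposition}

\begin{proof}
Consider the closed convex set
\[
\cK:=\{\bar v\in\cC([0,R])^\ell:\ v_i\text{ is nonincreasing and }0\le v_i\le M\text{ for all }i\},
\]
whose elements we regard as radial functions in $B_R$. For $\bar v\in\cK$ the potential $W_i:=V_i(\bar v)$ is continuous and nonincreasing, and $0\le W_i\le\Lambda-\nu$. Let $-\kappa_i$ be the first Dirichlet eigenvalue of $-\Delta-W_i$ in $B_R$, so that $-\nu\le\kappa_i<W_i(0)$. This eigenvalue is simple and has a positive radial eigenfunction $\varphi_i\in\cC^1(\overline{B_R})$, which we normalize by $\varphi_i(0)=1$.

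We claim that $\varphi_i'(t)<0$ for $0<t<R$. By \eqref{eq:radial},
\[
h(t):=-t^{N-1}\varphi_i'(t)=\int_0^t(W_i-\kappa_i)\varphi_i\,\tau^{N-1}\,d\tau.
\]
If $W_i(t)\ge\kappa_i$, the integrand is nonnegative on $(0,t)$ and positive near $0$, so $h(t)>0$. If $W_i(t)<\kappa_i$, it is negative on $(t,R)$, so $h(t)>h(R)\ge0$. This proves the claim. In particular, $0\le\varphi_i\le1$ and $|\Delta\varphi_i|\le\Lambda$.

Let $\pi(s):=\min\{M,\max\{\eps,s\}\}$ and define $T=(T_1,\ldots,T_\ell):\cK\to\cK$ by
\[
T_i(\bar v):=\pi\big(v_i(0)+|v_i|_2-r_i\big)\,\varphi_i,
\]
where the norm is that of $L^2(B_R)$. By the observation following \eqref{eq:radial}, the $\varphi_i$ range over a relatively compact subset of $\cC^1([0,R])$. So $T(\cK)$ is relatively compact. If $\bar v_n\to\bar v$ in $\cK$, then the potentials converge uniformly, and hence the first eigenvalues converge. Every cluster point of the corresponding eigenfunctions is then a first eigenfunction for $W_i$ with value $1$ at the origin, that is, it equals $\varphi_i$. So $T$ is continuous.

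By Schauder's theorem, $T$ has a fixed point $\bar u$. Each $u_i$ is a positive multiple of the first eigenfunction of $-\Delta-V_i(\bar u)$. Thus $(\bar\kappa,\bar u)$ is a decreasing solution in $B_R$, and
\[
u_i(0)=\pi\big(u_i(0)+|u_i|_2-r_i\big)\in[\eps,M],\qquad i=1,\ldots,\ell.
\]
If $|u_i|_2>r_i$, this identity forces $u_i(0)=M$, contradicting Lemma \ref{lem:high}. If $|u_i|_2<r_i$, it forces $u_i(0)=\eps$, contradicting Lemma \ref{lem:low}. Hence $|u_i|_2=r_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For integers $n\ge R_0$, let $(\bar\kappa_n,\bar u_n)$ be a solution in $B_n$ given by Proposition \ref{prop:ball}, extended by $0$. By \eqref{eq:kappa} and the equation,
\[
-\nu n^{-2}\le\kappa_{n,i}\le\Lambda,\qquad|\Delta u_{n,i}|\le\Lambda M\ \text{ in }B_n,\qquad|\nabla u_{n,i}|_2^2\le\Lambda r_i^2.
\]
So, along a subsequence, $\kappa_{n,i}\to\kappa_i\ge0$ and $u_{n,i}\to u_i$ in $\cC^1_{loc}(\rn)$ for all $i$. The limit solves \eqref{eq:V} in $\rn$. Each $u_i$ is nonnegative and nonincreasing, $u_i(0)\ge\eps$, and $u_i\in\Hr$ by Fatou's lemma. The strong maximum principle gives $u_i>0$.

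Since $u_i\in L^2(\rn)$, Lemma \ref{lem:liouville}$(i)$ rules out $\kappa_i=0$. Lemma \ref{lem:decay} now shows that, for large $n$,
\[
u_{n,i}(x)\le C|x|^{-m}e^{-b\sqrt{\kappa_i}\,|x|/2}.
\]
Hence $u_i$ decays exponentially. The right-hand side belongs to $L^2(\rn)$ because $2m<N$, so $|u_i|_2=r_i$ by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{mainthm2}} \label{pfmain2}

This is a perturbation argument, for which we quote two standard results. Put $E:=\Hr$ and $2^*:=\frac{2N}{N-2}$, with $2^*:=\infty$ if $N=2$.
\begin{itemize}
\item $E$ is compactly embedded in $L^s(\rn)$ for $2<s<2^*$ \cite{st}.
\item The equation $-\Delta\omega+\omega=\mu_i\omega^p$ has a positive solution $\omega_i\in E$ which decays exponentially together with its first and second derivatives, and $L_i:=-\Delta+1-p\mu_i\omega_i^{p-1}$ is an isomorphism from $E$ onto its dual $E^*$; see \cite{kw} and \cite[Appendix C]{nt}.
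\end{itemize}
Let $v^+:=\max\{v,0\}$ and, for $a>0$, let $(D_av)(x):=a^mv(ax)$.

\begin{lemma} \label{lem:inverse}
The map
\[
F_i:\R\times E\to E^*\times\R,\qquad F_i(k,v):=\big(-\Delta v+kv-\mu_i(v^+)^p,\ |v|_2^2-|\omega_i|_2^2\big),
\]
is a diffeomorphism from a neighborhood of $(1,\omega_i)$ onto a neighborhood of $(0,0)$.
\end{lemma}

\begin{proof}
$F_i$ is of class $\cC^1$, and its derivative at $(1,\omega_i)$ is $(h,\phi)\mapsto(L_i\phi+h\omega_i,\,2\irn\omega_i\phi)$. This is invertible provided $\irn\omega_iL_i^{-1}\omega_i\ne0$. Differentiating $-\Delta D_a\omega_i+a^2D_a\omega_i=\mu_i(D_a\omega_i)^p$ at $a=1$ we get $L_i(m\omega_i+x\cdot\nabla\omega_i)=-2\omega_i$. So the integral equals $\frac14(N-2m)|\omega_i|_2^2>0$, and the inverse function theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Define $a_i$ by $a_i^{m-N/2}|\omega_i|_2=r_i$, and substitute $u_i=D_{a_i}v_i$ and $\kappa_i=a_i^2k_i$. For positive functions, \eqref{eq:system}-\eqref{eq:constraint} becomes
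\begin{equation} \label{eq:rescaled}
F_i(k_i,v_i)=(g_i(\bar v),0),\qquad g_i(\bar v):=\sum_{j\ne i}\lambda_{ij}\Big(\frac{r_i}{|\omega_i|_2}\Big)^{\sigma_{ij}}(v_i^+)^{\alpha_{ij}}\big(D_{a_j/a_i}v_j^+\big)^{\beta_{ij}}.
\end{equation}
Every $D_a$ is an isometry of $L^q(\rn)$ for $q:=N/m\in(2,2^*)$. As $\beta_{ij}<p-1\le q$, we can define $s=s_{ij}\in(2,\infty)$ by $\frac{\alpha_{ij}+1}s+\frac{\beta_{ij}}q=1$. Then $s<2^*$, because
\[
\frac{\alpha_{ij}+1}{2^*}+\frac{\beta_{ij}}q\le\frac2{2^*}+\frac{\alpha_{ij}+\beta_{ij}-1}q<\frac{N-2}N+\frac2N=1.
\]
By H\"older's inequality,
\[
\big|(v^+)^{\alpha_{ij}}(D_aw^+)^{\beta_{ij}}\big|_{s/(s-1)}\le|v|_s^{\alpha_{ij}}|w|_q^{\beta_{ij}}\qquad\text{for all }a>0.
\]
Let $\mathcal B\subset E^\ell$ be the product of the closed unit balls centered at the $\omega_i$. The inequality above and the compact embeddings show that $g_i:\mathcal B\to E^*$ is continuous and compact. They also give $\|g_i(\bar v)\|_{E^*}\le C\eta$ on $\mathcal B$, with $C$ independent of the $\lambda_{ij}$ and of $r_1,\ldots,r_\ell$.

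By Lemma \ref{lem:inverse}, if $\eta$ is small, then $(k_i(\bar v),S_i(\bar v)):=F_i^{-1}(g_i(\bar v),0)$ is well defined, $k_i(\bar v)>0$, and $S=(S_1,\ldots,S_\ell)$ is a continuous compact map of $\mathcal B$ into itself. Schauder's theorem gives a fixed point, that is, a solution of \eqref{eq:rescaled}. Testing with $\min\{v_i,0\}$ shows that $v_i\ge0$, and $v_i\ne0$ since $|v_i|_2=|\omega_i|_2$. The nonlinearities have subcritical growth, so the $v_i$ are classical solutions by elliptic regularity. As $\alpha_{ij}\ge1$, the strong maximum principle yields $v_i>0$.
\end{proof}

\begin{remark} \label{rem:gap}
We describe the gap mentioned in Section \ref{intro}, referring to the arXiv version of \cite{cs}. In the proof of \cite[Lemma 2.3]{cs}, a sequence of solutions with $|u_{n,i}|_\infty\to\infty$ is rescaled by $\varrho_n:=|u_{n,i}|_\infty^{-1/\theta}$. The cases $\varrho_n^2\kappa_{n,i}\to\infty$ and $\varrho_n^2\kappa_{n,i}\to0$ are excluded with $\theta=m$, and the case of a finite positive limit is excluded with $\theta<m$. Since $\varrho_n$ depends on $\theta$, these cases are not exhaustive. For the solutions $u_{n,i}=D_n\omega_i$, $\kappa_{n,i}=n^2$ of the uncoupled equation, the limit is finite and positive when $\theta=m$, and it is zero when $\theta<m$. Only the constraint \eqref{eq:constraint} rules out this sequence, and that proof does not use it.

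What is missing is an upper bound for $\kappa_i$ in terms of the masses. Lemma \ref{lem:decay} provides it for decreasing solutions of cooperative systems. If $\lambda_{ij}<0$, monotonicity is no longer available, and one would also have to exclude concentration on spheres (compare \cite{cj} for a scalar equation with a radial potential). We do not know whether this can be done, nor whether \cite[Theorem 1.2]{cs} holds for all masses.
\end{remark}

\end{document}
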